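\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\corners}{corners}

\title{A Short Path from Alternating Sign Matrices to the GUE--Corners Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of Gorin's theorem that the first rows of a large uniformly random
alternating sign matrix converge to the GUE--corners process. A coupling keeps these rows within
bounded expected distance of the corner eigenvalues of a unitarily invariant matrix, and the
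classical central limit theorem identifies the limit of that matrix.
\end{abstract}

\section{Introduction}

A square matrix with entries in $\{0,1,-1\}$ is an \emph{Alternating Sign Matrix} (ASM) if the
nonzero entries of each row and of each column read $1,-1,1,\dots,-1,1$. These matrices go back to
Mills, Robbins and Rumsey \cite{MRR}. In statistical mechanics they appear as the states of the
six--vertex model with domain wall boundary conditions.

A uniformly random ASM of large size $N$ is frozen outside an arctic curve \cite{A}; see \cite{BO}
and \cite{L} for recent work on its limit shape and on the fluctuations of the curve. We are
concerned with the points where the curve touches the sides of the square. For tiling models such
points were linked to random matrices in \cite{JN}, \cite{OR}.

The Gaussian Unitary Ensemble (GUE) of rank $k$ is the law on $k\times k$ Hermitian matrices with
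density proportional to $\exp(-\Tr(X^2)/2)$. For a Hermitian matrix $X$, let $\corners(X)$ be the
triangular array whose $j$th row lists, in increasing order, the eigenvalues of the upper left
$j\times j$ block of $X$. When $X$ is GUE--distributed, this array is the \emph{GUE--corners
process} of rank $k$. We reprove the following result.

\begin{theorem}[Gorin \cite{G}]
\label{theorem_main}
Let $k$ be fixed, let $A$ be a uniformly random ASM of size $N$, and let $N\to\infty$.
\begin{enumerate}
\item With probability tending to $1$, for every $j\le k$ the $j$th row of $A$ contains $j-1$
entries $-1$, which is the largest possible number, and $j$ entries $1$, and the positions of the
$1$s in consecutive rows among the first $k$ strictly interlace.
\item Write $\eta^j_i$ for the column of the $i$th entry $1$ in row $j$, with $\eta^j_i=+\infty$ if
there is no such entry. Then the array
$$
 \sqrt{\frac{8}{3N}}\,\Big(\eta^j_i-N/2\Big),\qquad 1\le i\le j\le k,
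$$
converges weakly to the GUE--corners process of rank $k$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} The introduction of the arXiv version of \cite{G} prints the GUE density
without the factor $1/2$, and the number of $1$s as $k(k-1)/2$ instead of $k(k+1)/2$. The statement
above is the one proved there.

\medskip

The proof in \cite{G} starts from a theorem of Gorin and Panova \cite{GP} on the Gaussian limit of
certain row statistics, which rests on contour integrals for Schur functions, steepest descent, and
a determinantal reduction from $k$ variables to one. It then establishes tightness by an inductive
estimate, passes the Gibbs property to subsequential limits, and identifies these limits. Gorin and
Nicoletti \cite{GNi} gave a short argument for the free fermion weights, which do not include the
uniform measure. Gorin and Liechty \cite{GL} treated all weights with $\Delta<1$, using
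Riemann--Hilbert asymptotics, steepest descent and multivariate Bessel functions.

Our proof has two steps. The first, Proposition \ref{proposition_coupling}, couples a discrete
pattern with a continuous one so that the expected error is bounded \emph{uniformly in their common
last row}. This makes tightness estimates, subsequential limits and the limiting Gibbs property
unnecessary. The second derives the Gaussian limit of the row statistics from the central limit
theorem for independent summands, with no contour integrals. We use no asymptotic result about ASMs
or Schur functions. Besides textbook facts and the encoding of ASMs by monotone triangles, we quote
three classical exact statements: the law \eqref{eq_orbital} of the corners of a randomly rotated
matrix, the Izergin--Korepin determinant \eqref{eq_IK}, and the Harish-Chandra--Itzykson--Zuber
(HCIZ) integral \eqref{eq_HCIZ}.

We have not met Proposition \ref{proposition_coupling} in the literature, although comparing two
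measures by coupling their Gibbs samplers is an old method, see \cite{D}, \cite{RH}. The remaining
ideas have known sources. The determinant in the proof of Lemma \ref{lemma_integral} is due to
Stroganov \cite{S} and, in the language of Schur functions, to Okada \cite{O}; our derivation is a
shortened form of Stroganov's. Novak \cite{N} replaced steepest descent by the HCIZ integral in the
case of lozenge tilings, expanding the integral in Hurwitz numbers. Lemma \ref{lemma_CLT} is a simple
case of known limit theorems for randomly rotated matrices, cf.\ \cite{OV}, \cite{MM}. Recovering
an invariant matrix from its diagonal by the Fourier transform, as we do at the end, is an idea of
\cite[Proposition 6]{G}; see also \cite{N}.

\medskip

Section \ref{Section_patterns} introduces the patterns and builds the coupling. Section
\ref{Section_Gaussian} deals with the row statistics, and Section \ref{Section_proof} deduces
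Theorem \ref{theorem_main}.

\section{Uniform Measures on Gelfand--Tsetlin patterns}
\label{Section_patterns}

\subsection{Discrete and continuous patterns}

Given reals $\lambda=(\lambda_1<\dots<\lambda_k)$, let $\PP(\lambda)$ be the polytope of arrays
$x=(x^j_i)_{1\le i\le j\le k}$ such that $x^k=\lambda$ and
\begin{equation}
\label{eq_interlace}
 x^{j+1}_i\le x^j_i\le x^{j+1}_{i+1},\qquad 1\le i\le j<k.
\end{equation}
It has dimension $d=k(k-1)/2$. If the $\lambda_i$ are integers, let
$\TT(\lambda)\subset\PP(\lambda)$ consist of the integer arrays with strictly increasing rows, known
as \emph{monotone triangles}. We write $\|x\|=\max_{i,j}|x^j_i|$ and $|x^j|=x^j_1+\dots+x^j_j$, with
$|x^0|=0$.

The first $j$ rows of an ASM $A$ of size $N$ add up to a vector of $0$s and $1$s. Let
$\mu^j=(\mu^j_1<\dots<\mu^j_j)$ be the positions of its $1$s. The map $A\mapsto(\mu^1,\dots,\mu^N)$
is a bijection onto $\TT(1,2,\dots,N)$, see \cite{MRR}. Only adjacent rows interact in
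\eqref{eq_interlace}. Hence, for uniformly random $A$,
\begin{equation}
\label{eq_Gibbs}
 \text{given }\mu^k=\lambda,\text{ the array }\mu=(\mu^1,\dots,\mu^k)\text{ is uniform on }\TT(\lambda).
\end{equation}
The continuous counterpart is classical, see \cite{GN}, \cite[Proposition 4.7]{Bar}: if $U$ is
Haar--distributed on the unitary group $U(k)$, then
\begin{equation}
\label{eq_orbital}
 \corners\big(U\diag(\lambda)U^*\big)\text{ is uniform on }\PP(\lambda).
\end{equation}

\subsection{The coupling}

\begin{proposition}
\label{proposition_coupling}
For all integers $\lambda_1<\dots<\lambda_k$, a uniform element $x$ of $\TT(\lambda)$ and a uniform
element $y$ of $\PP(\lambda)$ can be coupled so that
$$
 \E\|x-y\|\le d\,2^d+1.
$$
\end{proposition}

\begin{proof}
We start from any coupling and improve it by resampling. For a site $(j,i)$ with $j<k$ and an array
$z$, set
$$
 L(z)=\max\big(z^{j+1}_i,\,z^{j-1}_{i-1}\big),\qquad R(z)=\min\big(z^{j+1}_{i+1},\,z^{j-1}_i\big),
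$$
omitting entries that do not exist. Given the other entries of $y$, the entry $y^j_i$ is uniform on
$[L(y),R(y)]$. Given the other entries of $x$, the entry $x^j_i$ is uniform on the integers in
$[L',R')$, where
$$
 L'=\max\big(L(x),\,x^j_{i-1}+1\big),\qquad R'=\min\big(R(x)+1,\,x^j_{i+1}\big).
$$
By \eqref{eq_interlace}, $x^j_{i-1}\le L(x)$ and $x^j_{i+1}\ge R(x)$, so both $L'-L(x)$ and
$R'-R(x)$ lie in $\{0,1\}$.

To \emph{update} the site, take a new independent uniform variable $\theta\in[0,1)$ and replace
$x^j_i$ and $y^j_i$ by
$$
 \big\lfloor(1-\theta)L'+\theta R'\big\rfloor\qquad\text{and}\qquad(1-\theta)L(y)+\theta R(y),
$$
respectively. This preserves the law of $x$ and the law of $y$. The new value of $x^j_i$ is within
$1$ of $(1-\theta)L(x)+\theta R(x)$, so after the update
\begin{equation}
\label{eq_update}
 |x^j_i-y^j_i|\le(1-\theta)\,|L(x)-L(y)|+\theta\,|R(x)-R(y)|+1.
\end{equation}

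Now update each of the $d$ sites once, sweeping from left to right, that is, in nondecreasing order
of $2i-j$. Let $\theta_1,\dots,\theta_d$ be the variables used, put
$q_s=(1-\theta_1)\cdots(1-\theta_s)$, and let $D$ be the value of $\|x-y\|$ before the sweep. We
claim that, after $s$ updates, $x$ and $y$ differ by at most $(1-q_s)D+s$ at every updated site.

Indeed, at the $s$th update each entry in $L$ has already been updated or belongs to row $k$, where
$x$ and $y$ agree. The entries in $R$ have not been touched yet. By induction, the right side of
\eqref{eq_update} is at most
$$
 (1-\theta_s)\big((1-q_{s-1})D+s-1\big)+\theta_sD+1\le(1-q_s)D+s.
$$
This bound increases with $s$, so it also holds at the sites updated earlier, and the claim follows.

Since $q_d$ is independent of $D$ and has mean $2^{-d}$, after the sweep we have
$$
 \E\|x-y\|\le(1-2^{-d})\,\E D+d.
$$
After $m$ sweeps the expected distance is therefore at most
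$(1-2^{-d})^m(\lambda_k-\lambda_1)+d\,2^d$. It remains to take $m$ large.
\end{proof}

\section{Gaussian fluctuations}
\label{Section_Gaussian}

For a uniformly random ASM $A$ of size $N$, define
$$
 \Psi_j=\sum_{m=1}^N mA_{jm}=|\mu^j|-|\mu^{j-1}|,\qquad
 \psi_j=\sqrt{\frac{8}{3N}}\,\big(\Psi_j-N/2\big).
$$
This section is devoted to a short proof of the following result of \cite{GP}.

\begin{proposition}
\label{proposition_Gaussian}
As $N\to\infty$, the vector $\psi=(\psi_1,\dots,\psi_k)$ converges weakly to a vector of independent
$N(0,1)$ variables.
\end{proposition}

We say that a zero entry of an ASM has \emph{type $a$} if the sum of the entries to its left equals
the sum of the entries above it, and \emph{type $b$} otherwise. Put $n=2N$ and
$$
 a(z)=\frac{\sin(\pi/3+z)}{\sin(\pi/3)}=\cos z+\frac{\sin z}{\sqrt3},\qquad b(z)=a(-z).
$$
Given $w=(w_1,\dots,w_n)=(u_1,\dots,u_N,v_1,\dots,v_N)$, assign to a zero in row $j$ and column $m$
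the weight $a(u_j-v_m)$ or $b(u_j-v_m)$, according to its type. Let $Z(w)$ be the sum over all ASMs
of size $N$ of the product of these weights. This is the domain wall partition function of the
six--vertex model with $c=1$, and $Z(0)$ is the number of ASMs.

Next, let $\ell_1,\dots,\ell_n$ be the $n$ distinct numbers
$$
 3p\pm1,\qquad p=1-N,\ 3-N,\ \dots,\ N-1.
$$
Set $H=U^*\diag(\ell)U$, where $U$ is Haar--distributed on $U(n)$. We need two lemmas about this
matrix.

\begin{lemma}
\label{lemma_integral}
For $w\in(-\pi/2,\pi/2)^n$, with the convention that $z/\sin z=1$ at $z=0$,
\begin{equation}
\label{eq_integral}
 \frac{Z(w)}{Z(0)}=\prod_{r<s}\frac{w_r-w_s}{\sin(w_r-w_s)}\cdot
 \E\exp\Big(\ii\sum_{r=1}^n w_rH_{rr}\Big).
\end{equation}
\end{lemma}

\begin{lemma}
\label{lemma_CLT}
As $N\to\infty$, the vector $N^{-1/2}(H_{11},\dots,H_{kk})$ converges weakly to a vector of
independent centered Gaussian variables of variance $3/2$.
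\end{lemma}

We first explain how the lemmas imply the proposition.

\begin{proof}[Proof of Proposition \ref{proposition_Gaussian}]
Fix $t\in\mathbb R^k$, put $u_j=t_j/\sqrt N$ for $j\le k$, and set all other coordinates of $w$ to
zero. If row $j$ has $\alpha_j$ zeros of type $a$ and $\beta_j$ zeros of type $b$, then
$$
 \frac{Z(w)}{Z(0)}=\E\prod_{j=1}^k a(u_j)^{\alpha_j}\,b(u_j)^{\beta_j}.
$$
The partial sums $\rho_m=A_{j1}+\dots+A_{j,m-1}$, $1\le m\le N$, lie in $\{0,1\}$ and add up to
$\sum_m(N-m)A_{jm}=N-\Psi_j$. Apart from the at most $2j-1$ columns listed in $\mu^{j-1}$ or
$\mu^j$, both $A_{jm}$ and the sum above it vanish, so this entry has type $a$ if $\rho_m=0$ and
type $b$ if $\rho_m=1$. Thus
$$
 \alpha_j=\Psi_j+O(1),\qquad\beta_j=N-\Psi_j+O(1).
$$
Here and below the implied constants depend only on $k$ and $t$, and not on the ASM. From
$\log a(z)=z/\sqrt3-2z^2/3+O(|z|^3)$ we get
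$$
 \alpha_j\log a(u_j)+\beta_j\log b(u_j)=\frac{t_j\psi_j}{\sqrt2}-\frac23t_j^2+O(N^{-1/2}).
$$
With $\tau=t_1^2+\dots+t_k^2$, the left side of \eqref{eq_integral} therefore equals
$$
 (1+o(1))\,e^{-2\tau/3}\,\E\exp\Big(\sum_j t_j\psi_j/\sqrt2\Big).
$$
On the right side, the product equals $(1+o(1))\prod_{j\le k}(u_j/\sin u_j)^{2N-k}$ and tends to
$e^{\tau/3}$, while the expectation tends to $e^{-3\tau/4}$ by Lemma \ref{lemma_CLT}. Hence
$$
 \E\exp\Big(\sum_j t_j\psi_j/\sqrt2\Big)\longrightarrow e^{(2/3+1/3-3/4)\tau}=e^{\tau/4}
 \qquad\text{for every }t\in\mathbb R^k.
$$
The limit is the Laplace transform of the standard Gaussian vector at $t/\sqrt2$, and pointwise
convergence of Laplace transforms on $\mathbb R^k$ implies weak convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_integral}]
The letter $C$ denotes constants that depend only on $N$. Put $f(z)=a(z)b(z)=\sin 3z/(3\sin z)$. The
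Izergin--Korepin formula \cite{I}, \cite{Kor} (see \cite[Section 2.1]{GL} for this parametrization,
with $\gamma=\pi/3$) states that
\begin{equation}
\label{eq_IK}
 Z(w)=C\,\frac{\prod_{j,m}f(u_j-v_m)}{\prod_{j<m}\sin(u_j-u_m)\sin(v_j-v_m)}\,
 \det\left[\frac1{f(u_j-v_m)}\right]_{j,m=1}^N.
\end{equation}
The HCIZ formula \cite{HC}, \cite{IZ} states that, for distinct $w_r$ and with $C\neq0$,
\begin{equation}
\label{eq_HCIZ}
 \E\exp\Big(\ii\sum_r w_rH_{rr}\Big)=\frac{C\,W(w)}{\prod_{r<s}(w_r-w_s)},\qquad
 W(w)=\det\big[e^{\ii w_r\ell_s}\big]_{r,s=1}^n.
\end{equation}
It suffices to show that $F(w)=Z(w)\prod_{r<s}\sin(w_r-w_s)$ is a constant multiple of $W(w)$.
Then \eqref{eq_integral} holds up to a constant factor, by \eqref{eq_HCIZ} and continuity, and
$w=0$ shows that the factor is $1$.

Expanding the determinant in \eqref{eq_IK}, we find
$$
 F(w)=C\sum_{\sigma\in S_N}\sgn(\sigma)\prod_{j=1}^N
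 \Big(\sin(u_j-v_{\sigma(j)})\prod_{m\ne\sigma(j)}\sin3(u_j-v_m)\Big).
$$
In every term, each of the $n$ variables occurs in one factor $\sin(\cdot)$ and in $N-1$ factors
$\sin3(\cdot)$. So, as a function of any single variable $w_r$, $F$ lies in the $n$--dimensional
space spanned by $e^{\ii\ell_1w_r},\dots,e^{\ii\ell_nw_r}$. By its definition, it vanishes at the
$n-1$ points $w_s$, $s\ne r$. The function $W$ has the same two properties. At a point where
$W\neq0$, these $n-1$ linear conditions are independent, so $F$ and $W$ are proportional as
functions of $w_r$. Thus all partial derivatives of $F/W$ vanish on the nonempty open set
$\{W\ne0\}$. It follows that $F=CW$ on a ball, and hence everywhere by analyticity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_CLT}]
Let $G$ be an $n\times k$ matrix of independent standard complex Gaussian variables,
$\E|G_{rj}|^2=1$. The matrix $G(G^*G)^{-1/2}$ has orthonormal columns, and its law is invariant
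under left multiplication by $U(n)$, so it is distributed as the first $k$ columns of $U$. Hence the
upper left $k\times k$ block of $N^{-1/2}H$ is distributed as $S^{-1/2}TS^{-1/2}$, where
$$
 S=\frac{G^*G}{n},\qquad T=\frac{G^*\diag(\ell)\,G}{n\sqrt N}.
$$
We have $\sum_r\ell_r=0$, $\sum_r\ell_r^2=6N^3-4N$ and $|\ell_r|<3N$. Consequently,
$$
 T_{jm}=\sum_{r=1}^n\frac{\ell_r}{n\sqrt N}\Big(\overline{G_{rj}}\,G_{rm}-\delta_{jm}\Big)
$$
is a sum of i.i.d.\ centered variables of unit variance with coefficients $O(N^{-1/2})$, and
$\E|T_{jm}|^2\to3/2$. The entries $T_{11},\dots,T_{kk}$ involve different columns of $G$ and are
independent. By Lyapunov's central limit theorem, each converges to a centered Gaussian variable of
variance $3/2$. Finally, $S$ tends to the identity by the law of large numbers and $T$ is bounded in
$L^2$, so $S^{-1/2}TS^{-1/2}-T\to0$ in probability.
\end{proof}

\section{Proof of Theorem \ref{theorem_main}}
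\label{Section_proof}

By \eqref{eq_Gibbs}, we may apply Proposition \ref{proposition_coupling} conditionally on $\mu^k$.
This gives an array $\nu$ that is uniform on $\PP(\mu^k)$ given $\mu^k$ and satisfies
$\E\|\mu-\nu\|\le d\,2^d+1$. Let $\tilde\mu$ and $\tilde\nu$ be obtained by applying
$z\mapsto\sqrt{8/(3N)}\,(z-N/2)$ to every entry. Then
\begin{equation}
\label{eq_close}
 \E\|\tilde\mu-\tilde\nu\|=O(N^{-1/2}).
\end{equation}
Take $V$ Haar--distributed on $U(k)$ and independent of $A$, and put $X=V\diag(\tilde\mu^k)V^*$. By
\eqref{eq_orbital}, $\corners(X)$ has the law of $\tilde\nu$. Taking traces of the corners, we see
that the diagonal of $X$ has the law of $(|\tilde\nu^j|-|\tilde\nu^{j-1}|)_{j\le k}$. Since
$\psi_j=|\tilde\mu^j|-|\tilde\mu^{j-1}|$, the estimate \eqref{eq_close} and Proposition
\ref{proposition_Gaussian} show that this diagonal converges weakly to a vector of independent
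$N(0,1)$ variables.

The law of $X$ is invariant under unitary conjugation. So, for every Hermitian $k\times k$ matrix
$B$ with eigenvalues $b_1,\dots,b_k$,
$$
 \E\exp\big(\ii\Tr(BX)\big)=\E\exp\Big(\ii\sum_jb_jX_{jj}\Big)\longrightarrow
 \exp\big(-\Tr(B^2)/2\big).
$$
By L\'evy's continuity theorem, $X$ converges weakly to the GUE. Eigenvalues depend continuously on
the matrix, so $\tilde\nu$ converges weakly to the GUE--corners process. By \eqref{eq_close}, so does
$\tilde\mu$.

A GUE matrix is unitarily invariant and almost surely has simple spectrum, so by \eqref{eq_orbital}
its corners almost surely satisfy all the inequalities \eqref{eq_interlace} strictly. This is an open
condition, and therefore it holds for $\mu$ with probability tending to $1$. Row $j$ of $A$ is the
indicator of $\mu^j$ minus the indicator of $\mu^{j-1}$, so it never contains more than $j-1$ entries
$-1$. When the interlacing is strict, $\mu^j$ and $\mu^{j-1}$ are disjoint for each $j\le k$. Row
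$j$ then has exactly $j-1$ entries $-1$, and its $1$s are in the columns $\mu^j_1,\dots,\mu^j_j$.
This proves part 1. On the same event $\eta=\mu$, which proves part 2. \qed

\end{document}
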